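\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\title{Exact Averaging and Accelerated Decentralized Optimization\\ over Time-varying Graphs in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a fixed network of $m$ agents, an average can be computed in about $m$ rounds of short messages. When the network varies with time, the published methods need about $m^2$ rounds in the worst case, and accelerated decentralized optimization inherits this factor. This paper removes the gap up to logarithmic factors. We give a randomized algorithm that computes the exact sum of $m$ vectors in $\tO(\gamma m)$ expected rounds over every $\gamma$-connected sequence of undirected graphs. In each round, a link carries $\bO(1)$ vectors and polylogarithmically many control bits. The graph sequence is unknown but independent of the coins of the agents, and each graph must last for logarithmically many short exchanges. As a consequence, an $\epsilon$-optimal solution is found in $\tO(\gamma m)\sqrt{L/\epsilon}$ rounds for nonstrongly convex problems and in $\tO(\gamma m)\sqrt{L/\mu}\log\frac1\epsilon$ rounds for strongly convex ones, where $L$ and $\mu$ are the smoothness and strong convexity constants of the global objective. The gradient oracle complexities are those of centralized accelerated gradient descent. The round complexities do not involve a spectral gap, and they match the lower bounds for first-order methods up to a polylogarithmic factor in $\gamma m$.
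\end{abstract}

\section{Introduction}
Learning systems built from mobile devices cannot rely on a fixed communication network. Links appear and disappear, and at a given moment the network need not be connected. The number of devices can also be far larger than the number of values that fit in one message. This makes the dependence of the running time on the network size a basic concern. We consider the problem
\begin{equation}\label{problem}
\min_{x\in\R^p}F(x)=\frac1m\sum_{i=1}^m f_{(i)}(x),
\end{equation}
where $f_{(i)}$ is known only to agent $i\in\mathcal V=\{1,\dots,m\}$. In round $t$, the agents communicate along the links of a graph $\G^t$ on $\mathcal V$. The special case $f_{(i)}(x)=\frac12\|x-y_i\|^2$ is average consensus.

Li and Lin \cite{LiLin} showed that accelerated gradient tracking has the optimal dependence on the precision and on the condition number over time-varying graphs. With a multiple consensus subroutine, it takes $\bO(\frac{\gamma}{1-\sigma_\gamma}\sqrt{L/\mu}\log\frac1\epsilon)$ rounds, where $\sigma_\gamma$ is the contraction factor of $\gamma$ consecutive gossip matrices. They left open whether this can be improved. On poorly connected networks, $\frac{\gamma}{1-\sigma_\gamma}$ is of order $\gamma m^2$, although a single message reaches every agent within $\gamma m$ rounds. The same gap is present for average consensus itself. We ask whether averaging and optimization can run in time nearly linear in $m$, as they do on fixed graphs.

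\subsection{Notations and Assumptions}
We write $\|\cdot\|$ for the Euclidean norm and put $\ell=\lceil\log_2(\gamma m)\rceil$, where $m\ge2$. The notation $\tO$ hides powers of $\ell$ and nothing else. A point $x$ is $\epsilon$-optimal if $F(x)-F(x^*)\le\epsilon$. In one gradient oracle call, all agents evaluate their local gradients in parallel.

\begin{assumption}\label{as:f}
Each $f_{(i)}$ is differentiable. The function $F$ is $L$-smooth and $\mu$-strongly convex, with $\mu=0$ allowed, and it has a minimizer $x^*$ with $\|x^*\|\le R$. The agents know $L$, $\mu$ and $R$.
\end{assumption}

\begin{assumption}\label{as:g}
The graphs $\G^1,\G^2,\dots$ are undirected, and the union of any $\gamma$ consecutive graphs is connected. The sequence is unknown to the agents and does not depend on their random choices.
\end{assumption}

We group the rounds into \emph{epochs} of $\gamma$ consecutive rounds. All procedures below last for a whole number of epochs. A flooded message reaches at least one new agent in every epoch, so it reaches all agents within $m$ epochs.

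\begin{assumption}\label{as:c}
Each agent knows its label, $m$, $\gamma$ and the round number, and has private random bits. A round consists of $\tau=\Theta(\ell)$ exchanges on the current graph, with a sufficiently large absolute constant. In one exchange, an agent may send a separate message of $\bO(\ell^2)$ bits to each neighbor. In addition, each link may carry $\bO(1)$ vectors of $\R^p$ per round.
\end{assumption}

Assumption \ref{as:c} is stronger than the model of \cite{LiLin}, in which a round is a single exchange. In that model, it says that the graph may be replaced by an arbitrary new one once every $\tau$ rounds. Counting each exchange as a round multiplies our bounds by $\tau$, so the $\tO$ bounds are unchanged. Handshakes within a round are also used in \cite{NOOT,Dutta}.

\subsection{Literature Review}
We review the results that bear on the dependence on $m$. Table \ref{table} summarizes them for graphs that are connected in every round.

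\subsubsection{Static Graphs}
Scaman et al.\ \cite{Scaman} determined the complexity of strongly convex problems in terms of the gossip matrix. Chebyshev acceleration reduces the network factor from $\frac1{1-\sigma}$ to $\frac1{\sqrt{1-\sigma}}$, which on a path is a reduction from $m^2$ to $m$. Olshevsky \cite{Olshevsky} gave a momentum method that averages in $\bO(m\log\frac1\epsilon)$ rounds on every fixed connected graph. A spanning tree gives the exact sum in $\bO(m)$ rounds. All of these techniques need the graph to stay fixed. See \cite{NOR} for a survey.

\subsubsection{Time-varying Graphs}
\emph{Gossip methods.} Nedi\'c et al.\ \cite{NOOT} average in $\bO(\gamma m^2\log\frac1\epsilon)$ rounds. The quadratic dependence is necessary for a class of methods with one scalar of memory \cite{OT}. DIGing \cite{DIGing} solves (\ref{problem}) at a linear rate, and \cite{LiLin} obtains the accelerated rate. For graphs that are always connected and have Laplacian condition number at most $\chi$, Kovalev et al.\ \cite{Kovalev} proved that $\Theta(\chi\sqrt{L/\mu}\log\frac1\epsilon)$ rounds are necessary and sufficient. Yarmoshik and Klimenko \cite{YK} strengthened the lower bound for the global condition number. The network factors in these two lower bounds are $\bO(m)$, so they leave open whether $m^2$ is necessary. Slowly changing networks are studied in \cite{Metelev,Dvinskikh}.

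\emph{General message passing.} Kuhn, Lynch and Oshman \cite{KLO} disseminate all inputs, and hence compute any function of them, in $\bO(m^2)$ rounds with short messages. Network coding takes $\bO(m)$ rounds if each message carries $m$ coefficients \cite{Haeupler}. With polylogarithmic message size and polylogarithmic stability of the graph, it improves on $m^2$ by polylogarithmic factors \cite{HK}. Dutta et al.\ \cite{Dutta} analyzed a protocol in which neighbors exchange an element of the symmetric difference of their token sets. It is nearly linear when the tokens are already well mixed. Augustine et al.\ \cite{Augustine} showed that a closely related protocol can need about $m^{3/2}$ rounds on a sequence fixed in advance, and they asked for a subquadratic distributed protocol. Sampling methods approximate a sum at a cost polynomial in $\frac1\epsilon$ \cite{MS}.

\begin{table}[t]
\caption{Worst-case round complexities in terms of $m$, for time-varying graphs that are connected in every round. The last column is for strongly convex problems and omits the factor $\sqrt{L/\mu}\log\frac1\epsilon$. An exact summation method is combined with accelerated gradient descent.}\label{table}
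\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Method & control bits per message & averaging & optimization\\
\hline
Gossip \cite{NOOT}, with Acc-GT \cite{LiLin} & $\tO(1)$ & $m^2\log\frac1\epsilon$ & $m^2$\\
Token forwarding \cite{KLO} & $\tO(1)$ & $m^2$ & $m^2$\\
Network coding \cite{Haeupler} & $\Omega(m)$ & $m$ & $m$\\
\hline
This paper (Assumptions \ref{as:g}, \ref{as:c}) & $\tO(1)$ & $\tO(m)$ & $\tO(m)$\\
\hline
Lower bound (Theorem \ref{th:lower}, Remark \ref{rm:lower}) & any & $m/\tau$ & $m/\tau$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Contributions}
Under the assumptions above, our contributions are as follows.
\begin{enumerate}
\item We compute the exact sum in $\bO(\gamma m\ell^2\log\ell)$ expected rounds. The output is always correct, and only the running time is random. To our knowledge, this is the first nearly linear bound for averaging over arbitrary time-varying graphs with short messages, even for $p=1$ and $\gamma=1$.
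\item For problem (\ref{problem}), we replace the network factor $\frac{\gamma}{1-\sigma_\gamma}$ by $\tO(\gamma m)$.
\begin{enumerate}
\item For nonstrongly convex problems, $\tO(\gamma m)\sqrt{LR^2/\epsilon}$ rounds suffice.
\item For strongly convex problems, $\tO(\gamma m)\sqrt{L/\mu}\log\frac{\mu R^2}{\epsilon}$ rounds suffice.
\end{enumerate}
The standard lower bound construction shows that both bounds are optimal for first-order methods, up to a power of $\ell$.
\end{enumerate}

\section{Exact Averaging and Acceleration over Time-varying Graphs}
We first describe a primitive that spreads many items at once. We then give the summation algorithm and apply it to problem (\ref{problem}).

\subsection{Priority Exchange}\label{sec:pe}
Agents of large degree are handled by a low-degree overlay, which is rebuilt in every round. The construction uses the spanner of Elkin and Neiman \cite{EN}, which is based on the random shifts of Miller, Peng and Xu \cite{MPX}. We give the proof in the appendix.

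\begin{lemma}\label{lem:overlay}
In $\bO(\ell)$ exchanges of round $t$, the agents can build an overlay multigraph on $\mathcal V$ of maximum degree at most $\Delta=80\ell+1$. Each overlay edge is a path of at most two links of $\G^t$, and each link lies on at most four overlay edges. With probability at least $1-2^{-10\ell}$, the overlay has the same connected components as $\G^t$.
\end{lemma}

From now on, an \emph{edge} means an overlay edge. There is one \emph{item} for each label $i\in\mathcal V$. Every agent $v$ keeps a \emph{status} $s_i(v)\in\{0,1,2\}$ for item $i$, and a nonzero status may have data attached. In each round, the following \emph{priority exchange} is performed on all edges in parallel, using the statuses at the start of the round.
\begin{quote}
The two endpoints find the least $i$ for which their statuses differ, if there is one. The endpoint with the lower status receives the higher status and its data.
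\end{quote}
An agent that receives several statuses for one item keeps the highest.

The least differing index is found by binary search, comparing random fingerprints of prefixes of the status vectors. This takes $\bO(\ell)$ exchanges of $\bO(\ell)$ bits. We choose the fingerprint length so that all searches of a round are correct with probability at least $1-2^{-10\ell}$. The statuses and data themselves are sent in full, so a wrong search never creates false information.

The exchange is a prioritized form of the symmetric difference protocol of \cite{Dutta}. Forwarding the least item first is also classical \cite{KLO}. Here the fixed order serves a different purpose: it makes the congestion met by an item independent of that item.

\subsection{Exact Summation}
An agent that stores a partial sum is a \emph{holder}, and the partial sum is its \emph{parcel} $y_i$. Initially every agent is a holder and its parcel is its input. Algorithm \ref{alg:merge} reduces the number of holders by moving parcels to a small random set of \emph{hubs}, as in random-mate contraction.

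The difficulty is that a parcel must be counted exactly once, while the sender and the receiver may lose contact at any time. We proceed as follows. At a random time, a holder floods a \emph{probe}. Shortly afterwards it floods a \emph{verdict}, which contains the parcel and names one hub known to have received the probe. Every agent that has seen the probe but not the verdict then asks for the verdict. Because of congestion,  some of these requests fail. We show that each repetition of the requests reduces the expected number of unresolved items by a constant factor.

\begin{algorithm}[t]
\caption{Merge$(k)$, intended for at most $k$ holders}\label{alg:merge}
\begin{enumerate}
\item \textbf{Initialization.} Put $\Lambda=32k\Delta$ and $G=\lceil1024m/k\rceil$. Each holder $i$ draws $\xi_i$ uniformly from $\{1,\dots,\Lambda\}$. Each agent becomes a hub with probability $\frac1{32}$ if it is a holder, and with probability $\frac{k}{64m}$ otherwise. All choices are independent.
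\item \textbf{Probing stage.} All statuses start at $0$. The priority exchange runs for $\Lambda$ \emph{slots} of $G$ epochs each.
\begin{enumerate}
\item At the start of slot $\xi_i$, holder $i$ sets $s_i(i)=1$ and attaches the \emph{probe} $\xi_i$.
\item In every round of slot $\xi$, after the priority exchange, each hub $v$ forms a \emph{report} $(i,v)$ for every $i$ with $s_i(v)=1$ and $\xi_i=\xi$. Each agent then sends along all its edges the lexicographically least report it has formed or received in this slot, if any.
\item At the end of slot $\xi_i$, holder $i$ sets $d_i=v$ if it has a report $(i,v)$, taking the least such $v$, and sets $d_i=i$ otherwise. It sets $s_i(i)=2$ and attaches the \emph{verdict} $(d_i,y_i)$.
\end{enumerate}
At the end of the stage, agent $v$ is \emph{informed} of $i$ if $s_i(v)=2$, and is \emph{waiting} for $i$ if $s_i(v)=1$.
\item \textbf{Recovery stages.} Repeat the following $\ell$ times. Reset $s_i(v)$ to $1$ if $v$ is waiting for $i$, and to $0$ otherwise. Run the priority exchange for $4m$ epochs. At the end of each round, an agent that is informed of $i$ and has $s_i(v)=1$ sets $s_i(v)=2$ and attaches the verdict. An agent that receives status $2$ becomes informed of $i$ and is no longer waiting for it.
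\item \textbf{Update.} The old parcels are discarded. Agent $v$ is a new holder if it knows a verdict with $d_i=v$, and its parcel is the sum of $y_i$ over all such verdicts. An agent that is still waiting for some item raises an \emph{alarm}.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[t]
\caption{Exact summation (one attempt)}\label{alg:sum}
\begin{enumerate}
\item Every agent is a holder, with its input as its parcel.
\item For $k=2^{\lceil\log_2m\rceil},\dots,4096,2048$, halving $k$ each time, run Merge$(k)$ consecutively $\lceil\log_2(8\ell)\rceil$ times. This step is empty if $m\le1024$.
\item Repeat $1024$ times: among the parcels not yet broadcast, broadcast the one whose holder has the least label. To do so, each agent forwards the least-labelled such parcel it has seen on the links of $\G^t$, for $m$ epochs. A holder whose parcel is never broadcast raises an alarm.
\item Flood the existence of an alarm for $m$ epochs. If there is none, output the sum of the broadcast parcels. Otherwise start a new attempt with the original inputs.
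\end{enumerate}
\end{algorithm}

The complete method is Algorithm \ref{alg:sum}. Our main result is the following.

\begin{theorem}\label{th:sum}
Suppose that Assumptions \ref{as:g} and \ref{as:c} hold. Each attempt of Algorithm \ref{alg:sum} takes
\[
T_0=\bO(\gamma m\ell^2\log\ell)
\]
rounds and, conditionally on the past, succeeds with probability at least $\frac12$. After the first successful attempt, all agents stop in the same round and output the exact sum of the inputs. In particular, the expected number of rounds is at most $2T_0$.
\end{theorem}

\begin{remark}
The algorithm only copies and adds vectors, and its control flow does not depend on their values. No information is hidden in the digits of real numbers. For scalar integer inputs of $\bO(\ell)$ bits, every message has $\bO(\ell^2)$ bits in total.
\end{remark}

\begin{remark}
The constants are chosen for convenience of proof. An agent may have to store up to $m$ verdicts, so its memory is larger than in a gossip method.
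\end{remark}

\subsection{Accelerated Decentralized Optimization}
If all agents know a point $x$, one gradient oracle call and one summation give all of them $\nabla F(x)$. They can therefore run identical copies of Nesterov's accelerated gradient descent \cite{Nesterov}. This gives the next two theorems, for nonstrongly convex and strongly convex problems respectively.

\begin{theorem}\label{th:convex}
Suppose that Assumptions \ref{as:f}--\ref{as:c} hold with $\mu=0$, and let $0<\epsilon\le LR^2$. All agents obtain the same $\epsilon$-optimal point using $N=\lceil2\sqrt{LR^2/\epsilon}\rceil$ gradient oracle calls. The expected number of rounds is at most
\[
2T_0N=\bO\Big(\gamma m\ell^2\log\ell\cdot\sqrt{\tfrac{LR^2}{\epsilon}}\Big).
\]
\end{theorem}

\begin{theorem}\label{th:strong}
Suppose that Assumptions \ref{as:f}--\ref{as:c} hold with $\mu>0$, and let $0<\epsilon\le\mu R^2/2$. All agents obtain the same $\epsilon$-optimal point using $N=\lceil4\sqrt{L/\mu}\rceil\lceil\log_2\frac{\mu R^2}{\epsilon}\rceil$ gradient oracle calls. The expected number of rounds is at most
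\[
2T_0N=\bO\Big(\gamma m\ell^2\log\ell\cdot\sqrt{\tfrac L\mu}\log\tfrac{\mu R^2}{\epsilon}\Big).
\]
\end{theorem}

\begin{remark}
The local functions need not be convex, and $L/\mu$ is the condition number of $F$. The gain over gossip occurs when $\frac1{1-\sigma_\gamma}$ is much larger than $m$. On well connected networks, the bounds of \cite{LiLin} are smaller.
\end{remark}

\subsection{Optimality}
Call a method a \emph{first-order method} if every vector held by an agent, including its output, is a linear combination of vectors it has received and of its own gradients at vectors it already holds. Each agent starts with the zero vector. Control bits and local computation are unrestricted. The methods of Theorems \ref{th:convex} and \ref{th:strong} are of this kind. The following bound is a direct adaptation of the construction in \cite{Nesterov,Scaman}.

\begin{theorem}\label{th:lower}
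Let $\gamma\ge2$, $m\ge24$ and $L\ge64\mu>0$. There is a graph sequence satisfying Assumption \ref{as:g} with the following property. For every $T$, there are a dimension $p$ and $L$-smooth, $\mu$-strongly convex quadratics $f_{(i)}$ with $\|x^*\|\le R$, such that the output $x$ of any first-order method after $T$ rounds satisfies
\[
F(x)-F(x^*)\ge\frac{\mu R^2}{64}\exp\Big(-\frac{192\,T}{\gamma m}\sqrt{\frac\mu L}\Big).
\]
\end{theorem}

\begin{remark}\label{rm:lower}
Theorem \ref{th:lower} matches Theorem \ref{th:strong} up to a power of $\ell$. Taking $\mu=256\epsilon/R^2$ gives $\Omega(\gamma m\sqrt{LR^2/\epsilon})$ rounds for $\epsilon\le2^{-14}LR^2$, which matches Theorem \ref{th:convex}. On the same sequence, any summation algorithm needs $\Omega(\gamma m)$ rounds. For $\gamma=1$, the same proof on a fixed path loses a factor $\tau$, because a message can cross $\tau$ links in a round.
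\end{remark}

\section{Proofs of Theorems}
We first record the properties of the priority exchange in Section \ref{sec:prop}. Section \ref{sec:holders} shows that Merge$(k)$ reduces the number of holders, and Section \ref{sec:waiting} shows that it rarely raises an alarm. The theorems are proved in Sections \ref{sec:main} and \ref{sec:lower}.

In Sections \ref{sec:prop}--\ref{sec:waiting}, we study one call of Merge$(k)$ with $2048\le k<2m$ and a fixed set of at most $k$ holders. We fix all overlays, and we assume that they have the right components and that all binary searches are correct. The remaining randomness consists of the slots $\xi_i$ and the set of hubs.

\subsection{Properties of the Priority Exchange}\label{sec:prop}
An edge is \emph{open for $i$} in a round if its endpoints agree, at the start of the round, on the statuses of all items $j<i$. We allow $i=m+1$, which means that they agree on every item. The priority exchange is then exactly the update
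\begin{equation}\label{eq:update}
s_i(v)\leftarrow\max\{s_i(u):\ u=v\ \text{or}\ \{u,v\}\text{ is an edge open for }i\}.
\end{equation}
For an epoch $e$, let $H_i^e$ be the graph on $\mathcal V$ formed by the edges that are open for $i$ in some round of $e$. Note that $H_{m+1}^e\subseteq H_i^e$. Write $c(H)$ for the number of components of $H$, and let $\F_i$ be the $\sigma$-field generated by the slots $\xi_j$ of the holders $j<i$.

\begin{lemma}\label{lem:prop}
The following statements hold in the probing stage and in every recovery stage.
\begin{enumerate}
\item The statuses of all items $j<i$, and hence the edges open for $i$, are $\F_i$-measurable. In particular, they are independent of $\xi_i$. No status depends on the set of hubs.
\item If $n_i$ items $j<i$ have a nonzero status at some time in the stage, then
\begin{equation}\label{eq:components}
\sum_{e}\big(c(H_i^e)-1\big)\le2m\Delta n_i,
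\end{equation}
where the sum is over the epochs of the stage.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:update}), the exchange updates item $j$ using only the statuses of items up to $j$. In the probing stage, the other changes to item $j$ are determined by $\xi_j$. In a recovery stage, they are determined by which agents are informed of $j$ or waiting for $j$, and hence by earlier statuses of item $j$. The reports affect the content of a verdict, but not the time at which it is issued. The first statement follows by induction on the rounds.

For the second statement, consider an edge that is not open for $i$ in some round. Its least differing index is some $j<i$, and in that round the status of $j$ increases at one of its endpoints. Charge the edge to this increase. Each increase is charged at most $\Delta$ times. Each agent increases its status for each item at most twice in a stage. Hence at most $2m\Delta n_i$ pairs of an edge and a round are not open for $i$. The union of the overlays in an epoch is connected, and deleting one edge adds at most one component. This proves (\ref{eq:components}).
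\end{proof}

\subsection{Bounding the Number of Holders}\label{sec:holders}
A holder can only name a hub that receives its probe and is heard back within one slot. The next lemma shows that many agents have this property, unless the holder is confined to a small component. It relies on the edges being undirected.

Fix a holder $i$, and let $a,\dots,b$ be the rounds of slot $\xi_i$. Let $O_t$ be the set of agents with a nonzero status for $i$ after the priority exchange of round $t$, and put $O_{a-1}=\{i\}$. Define $I_t$ backwards in time. Put $I_{b+1}=\{i\}$, and let $I_t$ consist of $I_{t+1}$ and all agents joined to $I_{t+1}$ by an edge open for $i$ in round $t$. Thus $O_t$ grows with $t$ and $I_t$ shrinks. Put
\[
Z_i=\bigcup_{t=a}^b(O_t\cap I_t).
\]
By Lemma \ref{lem:prop}, $Z_i$ does not depend on the set of hubs.

\begin{lemma}\label{lem:twoway}
The set $Z_i$ has the following properties.
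\begin{enumerate}
\item If no other holder chose slot $\xi_i$ and $Z_i$ contains a hub, then $d_i$ is a hub.
\item For all but at most $2|Z_i|$ epochs $e$ of slot $\xi_i$, the component of $i$ in $H_i^e$ is contained in $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hub in $O_t\cap I_t$ has status $1$, because the verdict is issued only at the end of the slot. It therefore has a report when reports are sent in round $t$. If an agent of $I_t$ has a report at that moment, then an agent of $I_{t+1}$ has one afterwards. So $i$ has a report at the end of the slot. If $i$ is alone in its slot, every report of the slot has first entry $i$. This proves the first statement.

Call an epoch with rounds $a',\dots,b'$ \emph{quiet} if
\[
Z_i\cap O_{a'-1}=Z_i\cap O_{b'}\qquad\text{and}\qquad Z_i\cap I_{a'}=Z_i\cap I_{b'+1}.
\]
Each agent of $Z_i$ enters $O_t$ at most once and leaves $I_t$ at most once. Hence at most $2|Z_i|$ epochs of the slot are not quiet.

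For a quiet epoch, put $M=Z_i\cap O_{a'-1}\cap I_{b'+1}$, and note that $i\in M$. Let $w\in M$, and let $\{w,u\}$ be open for $i$ in a round $t$ of this epoch. Since $w\in O_{t-1}$, (\ref{eq:update}) gives $u\in O_t$. Since $w\in I_{t+1}$, we have $u\in I_t$. Hence $u\in Z_i$, and quietness gives $u\in M$. So $M$ contains the component of $i$ in $H_i^e$.
\end{proof}

\begin{lemma}\label{lem:holders}
The expected number of holders after Merge$(k)$ is at most $k/4$.
\end{lemma}

\begin{proof}
Call an epoch $e$ of the probing stage \emph{thin for $i$} if the component of $i$ in $H_i^e$ contains at most $128$ holders. Let $\theta_i$ be the number of such epochs. If $e$ is thin for $i$, the component of $i$ in the subgraph $H_{m+1}^e$ also contains at most $128$ holders. So $e$ is thin for at most $128\,c(H_{m+1}^e)$ holders. Using (\ref{eq:components}) and $\Lambda G\ge2^{15}m\Delta$, we get
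\begin{equation}\label{eq:thin}
\sum_i\theta_i\le128(\Lambda G+2m\Delta k)\le\Lambda G\Big(128+\frac k{128}\Big),
\end{equation}
where the sum is over the holders.

Call holder $i$ \emph{lucky} if it is alone in its slot and fewer than $G/2$ epochs of its slot are thin for it. The set of epochs thin for $i$ is $\F_i$-measurable. Hence the expected number of them in slot $\xi_i$ is $\E\theta_i/\Lambda$. By Markov's inequality and (\ref{eq:thin}), the expected number of unlucky holders is at most
\[
\frac{k^2}{\Lambda}+\frac{2}{\Lambda G}\sum_i\E\theta_i\le\frac k{32}+\frac k{64}+256.
\]

Let $i$ be lucky. If $|Z_i|\le G/4$, then Lemma \ref{lem:twoway} excludes at most $G/2$ epochs of the slot. One of the remaining epochs is not thin, so $Z_i$ contains more than $128$ holders. Otherwise $|Z_i|>G/4\ge256m/k$. Every agent is a hub with probability at least $\frac k{64m}$, and every holder with probability $\frac1{32}$. Luckiness and $Z_i$ are independent of the hubs. In both cases, therefore, $Z_i$ contains no hub with conditional probability at most $e^{-4}<\frac1{32}$.

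Every new holder is a hub, or is an old holder $i$ for which $d_i$ is not a hub. The expected number of hubs is at most $\frac k{32}+\frac k{64}$. By Lemma \ref{lem:twoway}, the expected number of new holders is at most
\[
\frac{3k}{64}+\Big(\frac{3k}{64}+256\Big)+\frac k{32}=\frac k8+256\le\frac k4.\qedhere
\]
\end{proof}

\subsection{Bounding the Number of Unresolved Items}\label{sec:waiting}
An item is \emph{unresolved} if some agent is waiting for it. Let $K_0\le k$ be the number of unresolved items after the probing stage, and let $K_r$ be their number after the $r$th recovery stage.

The next lemma is the main step. For a fixed set of agents, at most one choice of the slot lets the probe reach the set while the verdict misses it. The number of sets that matter is controlled by the congestion, which in turn is proportional to the number of unresolved items.

\begin{lemma}\label{lem:waiting}
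For every $r\ge1$, we have $\E K_r\le\frac1{32}\E K_{r-1}$. Hence Merge$(k)$ raises an alarm with probability at most $k\,32^{-\ell}\le16^{-\ell}$.
\end{lemma}

\begin{proof}
Fix a holder $i$. For $1\le\xi\le\Lambda+1$, let $A_i(\xi)$ be the set of agents reached by the end of the probing stage by a flood that starts at $i$ at the beginning of slot $\xi$ and uses only edges open for $i$. Here $A_i(\Lambda+1)=\{i\}$. These sets are $\F_i$-measurable, and
\[
A_i(1)\supseteq A_i(2)\supseteq\dots\supseteq A_i(\Lambda+1).
\]
By (\ref{eq:update}), at the end of the probing stage the agents informed of $i$ form the set $A_i(\xi_i+1)$. The agents waiting for $i$ form the set $A_i(\xi_i)\setminus A_i(\xi_i+1)$.

Call a set $C\subseteq\mathcal V$ \emph{bad} if it meets $A_i(\xi_i)$ and does not meet $A_i(\xi_i+1)$. Since the sets are nested, a given $C$ is bad for at most one value of $\xi_i$. Therefore
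\begin{equation}\label{eq:bad}
\Pr(C\text{ is bad}\mid\F_i)\le\frac1\Lambda\qquad\text{for every $\F_i$-measurable set }C.
\end{equation}
A set containing $i$ is never bad.

Suppose that some agent $v$ is still waiting for $i$ after the $r$th recovery stage. Then $s_i(v)=1$ throughout that stage. The statuses of item $i$ increase at most $2m$ times in the stage, so they do not change at all in at least $2m$ of its $4m$ epochs. Let $e$ be such an epoch, and let $C$ be the component of $v$ in $H_i^e$.

By (\ref{eq:update}), every edge of $H_i^e$ joins two agents with the same status for $i$. So all agents of $C$ have status $1$ throughout $e$. None of them is informed of $i$, since an informed agent would have raised its status to $2$. In particular, $C$ does not meet $A_i(\xi_i+1)$. It contains $v\in A_i(\xi_i)$, so $C$ is bad. We conclude that
\[
\mathbf 1\{i\text{ is unresolved after stage }r\}\le\frac1{2m}\sum_e\ \sum_{\substack{C\text{ component of }H_i^e\\ i\notin C}}\mathbf 1\{C\text{ is bad}\},
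\]
where $e$ ranges over all epochs of the stage.

By Lemma \ref{lem:prop}, the components in this sum are $\F_i$-measurable. Only items that are unresolved at the start of the stage have a nonzero status during it, so $n_i\le K_{r-1}$. Taking expectations and applying (\ref{eq:bad}) and then (\ref{eq:components}) gives
\[
\Pr(i\text{ is unresolved after stage }r)\le\frac1{2m\Lambda}\,\E\sum_e\big(c(H_i^e)-1\big)\le\frac\Delta\Lambda\,\E K_{r-1}.
\]
Summing over at most $k$ holders and using $\Lambda=32k\Delta$ proves the first claim. The second follows from $\Pr(K_\ell\ge1)\le\E K_\ell$ and $k\le2^\ell$.
\end{proof}

\begin{remark}
Randomizing the time of a commitment is a known way to limit disagreement in the coordinated attack problem \cite{VL}. Used alone, it leaves a fraction of the items unresolved. Lemma \ref{lem:waiting} reuses the single choice $\xi_i$ in all recovery stages. This is valid because the fixed priority order keeps $\xi_i$ independent of the congestion met by item $i$ in every stage.
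\end{remark}

\subsection{Proofs of the Upper Bounds}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{th:sum}]
\emph{Correctness.} This part holds for all outcomes of the coins, including bad overlays and wrong searches. Consider one call of Merge$(k)$. Each parcel $y_i$ has exactly one verdict, which names exactly one agent $d_i$. So the number of holders cannot increase.

If $d_i=i$, then $d_i$ knows the verdict. Otherwise $d_i$ formed a report for $i$, so it had a nonzero status in the probing stage. At the end of the call it is either informed of $i$ or waiting for $i$. If no alarm is raised, every $d_i$ thus knows its verdict, and the sum of the parcels is preserved. If step 3 of Algorithm \ref{alg:sum} also raises no alarm, every agent receives every remaining parcel. Step 4 tells all agents whether an alarm occurred. Hence every output is the exact sum, and all agents stop together.

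\emph{Cost.} In each round, an edge carries one binary search, the data of at most one item, and one report in each direction. By Lemma \ref{lem:overlay}, this is within Assumption \ref{as:c}. A call of Merge$(k)$ lasts $\Lambda G+4m\ell=\bO(m\ell)$ epochs. There are at most $\ell\lceil\log_2(8\ell)\rceil$ calls, and steps 3 and 4 take $\bO(m)$ epochs. This gives the stated $T_0$.

\emph{Success probability.} If $m\le1024$, the attempt always succeeds. Let $m>1024$, so that $\ell\ge11$. Given the past, the attempt runs on a fixed graph sequence according to a fixed schedule. Compare it with the ideal execution that uses the same overlays, slots and hubs, but exact binary searches. With probability at least $1-2T_0\,2^{-10\ell}\ge\frac34$, all overlays have the right components and the two executions coincide.

Fix overlays with the right components and consider the ideal execution. The overlays are independent of the slots and the hubs, so Lemmas \ref{lem:holders} and \ref{lem:waiting} apply. Suppose that there are at most $k$ holders when the calls of Merge$(k)$ begin. This remains true during these calls. By Lemma \ref{lem:holders} and Markov's inequality, each call leaves at most $k/2$ holders with conditional probability at least $\frac12$. So all $\lceil\log_2(8\ell)\rceil$ calls fail to do so with probability at most $\frac1{8\ell}$.

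There are at most $\ell$ values of $k$, and the first is at least $m$. Hence, with probability at least $\frac78$, every call starts with at most $k$ holders and at most $1024$ holders remain at the end. By Lemma \ref{lem:waiting}, the probability that some call starts with at most $k$ holders and raises an alarm is at most $\ell\lceil\log_2(8\ell)\rceil16^{-\ell}\le\frac18$. The attempt therefore fails with probability at most $\frac14+\frac18+\frac18=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:convex} and \ref{th:strong}]
We use the following guarantee \cite[Theorem 2.2.2]{Nesterov}. For a convex $L$-smooth function $F$ and a starting point $x^0$, accelerated gradient descent uses $n$ gradients to produce a point $x^n$ with
\begin{equation}\label{eq:agd}
F(x^n)-F(x^*)\le\frac{4L\|x^0-x^*\|^2}{(n+2)^2}.
\end{equation}
By Theorem \ref{th:sum}, each gradient of $F$ costs one gradient oracle call and at most $2T_0$ rounds in expectation. Taking $x^0=0$ and $n=N$ proves Theorem \ref{th:convex}.

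For $\mu>0$, take $n=\lceil4\sqrt{L/\mu}\rceil$. Then (\ref{eq:agd}) gives $F(x^n)-F(x^*)\le\frac\mu4\|x^0-x^*\|^2$, and strong convexity gives $\|x^n-x^*\|^2\le\frac12\|x^0-x^*\|^2$. Restart the method from $x^n$. After $j$ such cycles, the error is at most $2^{-j-1}\mu R^2$. This proves Theorem \ref{th:strong}.
\end{proof}

\subsection{Proof of the Lower Bound}\label{sec:lower}
\begin{proof}[Proof of Theorem \ref{th:lower}]
In the first round of every epoch, use the links $\{i,i+1\}$ with $i$ odd. In the second round, use those with $i$ even. The other rounds have no links. This sequence satisfies Assumption \ref{as:g}, and a chain of messages advances by at most two links per epoch.

Let $h=\lfloor m/3\rfloor$. Let $\mathcal A$ be the first $h$ agents and $\mathcal B$ the last $h$ agents. Their distance exceeds $m/3$, so a chain of messages from one group to the other takes at least $(m/6-2)\gamma\ge\gamma m/12$ rounds.

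Put $q=1-4\sqrt{\mu/L}\in[\frac12,1)$, $\beta=\mu q/(1-q)^2$ and $\alpha=R\sqrt{1-q^2}$. For $x=(x_0,\dots,x_n)$, define
\[
f_{(i)}(x)=\frac\mu2\|x\|^2+\frac{\mu q}{2(1-q)}x_n^2-\frac{\mu\alpha}{1-q}x_0+\frac{m\beta}{2h}\sum_{j\in J_i}(x_{j-1}-x_j)^2.
\]
Here $J_i$ consists of the odd indices in $\{1,\dots,n\}$ if $i\in\mathcal A$, consists of the even indices if $i\in\mathcal B$, and is empty otherwise. Since $m/h\le4$, the eigenvalues of each Hessian lie between $\mu$ and $8\beta+\mu/(1-q)\le L$. Substitution shows that $\nabla F$ vanishes at $x_j^*=\alpha q^j$, and $\|x^*\|\le R$.

For $j\ge1$, a gradient can raise the highest nonzero coordinate from $j-1$ to $j$ only at an agent with $j\in J_i$. These agents alternate between $\mathcal A$ and $\mathcal B$. After $T$ rounds, every vector in the network therefore vanishes in all coordinates above $j_T=1+12T/(\gamma m)$. For large $n$, strong convexity gives
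\[
F(x)-F(x^*)\ge\frac\mu2\sum_{j_T<j\le n}\alpha^2q^{2j}\ge\frac{\mu R^2}4q^{2j_T+2}.
\]
The theorem follows from $q^4\ge\frac1{16}$ and $q\ge\exp(-8\sqrt{\mu/L})$.
\end{proof}

\section{Conclusion}
We have shown that exact averaging over $\gamma$-connected undirected graphs takes $\tO(\gamma m)$ rounds with short messages. Under Assumptions \ref{as:g} and \ref{as:c}, this determines the worst-case round complexity of smooth convex and strongly convex decentralized optimization by first-order methods, up to a polylogarithmic factor in $\gamma m$. In particular, the quadratic dependence on the number of agents is not an inherent cost of a changing network.

Our proof does not cover graphs that change after every single exchange, because it uses the interactive search for the least differing item. It also does not cover directed graphs, or graphs chosen in reaction to the coins of the agents. It remains to decide whether nearly linear time is possible in those settings, and whether it is possible with polylogarithmic memory.

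\appendix
\section{Proof of Lemma \ref{lem:overlay}}
\begin{proof}
Each agent $u$ draws an independent integer $\delta_u\ge0$ with $\Pr(\delta_u\ge j)=2^{-j}$. With distances taken in $\G^t$, put
\[
\phi_u(v)=\delta_u-\operatorname{dist}(u,v),\qquad\phi(v)=\max_u\phi_u(v),\qquad N(v)=\{u:\phi_u(v)\ge\phi(v)-1\}.
\]
Let $D=12\ell$. We first show that, with probability at least $1-2^{-10\ell}$, all $\delta_u\le D$ and all $|N(v)|\le40\ell$.

The first condition fails with probability at most $m2^{-D}$. Suppose that it holds and $|N(v)|>40\ell$. Then, for some $j\in\{-1,\dots,D-1\}$, more than $40\ell$ agents have $\phi_u(v)\ge j$ and none has $\phi_u(v)\ge j+2$. Given the set of agents with $\phi_u(v)\ge j$, each of them has $\phi_u(v)\ge j+2$ independently with probability at least $\frac14$. The total failure probability is thus at most $m2^{-D}+m(D+1)(3/4)^{40\ell}\le2^{-10\ell}$.

Assume that both conditions hold. The function $\phi$ changes by at most one across a link. Hence, if $u\in N(v)$, then $u\in N(w)$ for every $w$ on a shortest path from $v$ to $u$. The sets $N(v)$ can therefore be computed as follows. Agent $u$ starts a wave carrying its label at step $D-\delta_u$. An agent accepts and forwards a wave, including its own, if the wave arrives at most one step after the earliest one. Agent $v$ accepts exactly the waves of $N(v)$, and this takes $D+2$ steps. For each $u\in N(v)\setminus\{v\}$, agent $v$ keeps an arc to one neighbor from which that wave first arrived. Following these arcs leads from $v$ to $u$.

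Let $\{v,w\}$ be a link with $\phi(v)\ge\phi(w)$, and let $u$ attain $\phi(v)$. Then $u\in N(v)\cap N(w)$, so arcs lead from both $v$ and $w$ to $u$. The arcs thus have the same connected components as $\G^t$, and each agent has at most $40\ell$ outgoing arcs.

Finally, if the arcs into $w$ come from $v_1,\dots,v_r$, replace them by the edges $\{w,v_1\}$, $\{v_1,v_2\}$, \dots, $\{v_{r-1},v_r\}$. Agent $w$ relays the messages of the edges not incident to it. This preserves the components. Each agent has at most two edges per outgoing arc and one further edge, so the degree is at most $80\ell+1$. Each arc carries at most two edges, so each link carries at most four.

To respect the degree and message bounds for all outcomes of the coins, the agents cap $\delta_u$ at $D$ and accept at most $40\ell$ waves. This changes nothing when the two conditions above hold.
\end{proof}

\end{document}
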